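\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{A short proof that some planar graphs are DP-3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Loeb, Yin and Yu proved that five classes of planar graphs with forbidden short cycles are DP-$3$-colorable. We give a short, self-contained proof of their theorem. All of the coloring is done in a single edge count for critical graphs, and each class then needs at most two discharging rules.
\end{abstract}

\maketitle

\section{Introduction}

By Gr\"otzsch's theorem~\cite{G59}, three colors suffice to color a triangle-free planar graph properly. This fails for list coloring, a notion due to Vizing~\cite{V76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT79}. A graph is \emph{$k$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of at least $k$ colors, a proper coloring can be chosen from the lists. Voigt~\cite{V95} constructed a triangle-free planar graph that is not $3$-choosable, whereas Thomassen~\cite{T95} proved that girth at least five is enough. To study which other sets of forbidden cycles are enough, Dvo\v{r}\'ak and Postle~\cite{DP18} introduced correspondence coloring, now usually called DP-coloring.

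\begin{definition}
A \emph{matching assignment} for a simple graph $G$ consists of a list $L(v)$ for every vertex $v$ and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for every edge $uv$. A \emph{coloring} picks a color from each list so that no $M_{uv}$ matches the colors picked at $u$ and $v$. The graph is \emph{DP-$k$-colorable} if every matching assignment with lists of size at least $k$ has a coloring.
\end{definition}

Matching equal colors shows that a DP-$k$-colorable graph is $k$-choosable. The converse is false, since even cycles are $2$-choosable but not DP-$2$-colorable. We consider the following five results on choosability. The distance between two triangles is the least distance from a vertex of one to a vertex of the other.

\begin{thm}\label{list}
A planar graph is $3$-choosable provided that it has
\begin{enumerate}[(a)]
\item no cycle of length $3$, $6$, $7$ or $8$ {\rm(\cite{L09})}; or
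\item no cycle of length $3$, $5$ or $6$ {\rm(\cite{LSS05})}; or
\item no cycle of length $4$, $5$, $6$ or $9$ {\rm(\cite{ZW05})}; or
\item no cycle of length $4$, $5$, $7$ or $9$ {\rm(\cite{ZW04})}; or
\item no cycle of length $5$, $6$ or $7$, and no two triangles at distance less than two {\rm(\cite{LCW16})}.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of their extension to DP-coloring.

\begin{thm}[Liu, Loeb, Yin and Yu~\cite{LLYY19}]\label{main}
A planar graph satisfying any of the conditions {\rm(a)--(e)} is DP-$3$-colorable.
\end{thm}

The proof in~\cite{LLYY19} classifies exceptional $8$- and $10$-faces, reduces configurations that span several faces, and moves charge through a global bank. Each part has since been strengthened by a separate argument. Han, Wang, Wu, Zhou and Zhu~\cite{HWWZZ23} treated a class of triangle-free graphs containing (a) and (b). Rao and Wang~\cite{RW20} extended (c), and Kang, Jin and Zhu~\cite{KJZ23} extended (d). Wang, Wang and Yang~\cite{WWY25} used ten unavoidable configurations to show that the graphs in (e) are weakly $2$-degenerate. We neither use nor recover these strengthenings.

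We take the route by which Kostochka and Yancey~\cite{KY14} reproved Gr\"otzsch's theorem (see also~\cite{BKLY14}): a critical graph has too many edges for Euler's formula. The bound we need is the following.

\begin{thm}\label{density}
Every simple graph that is not DP-$3$-colorable has a connected subgraph $H$ with $\delta(H)\ge3$ and $5|E(H)|\ge 8|V(H)|-2$.
\end{thm}

This bound is known. Bradshaw, Choi, Kostochka and Xu~\cite{BCKX24} proved that a DP-$4$-critical graph $H$ satisfies $5|E(H)|\ge8|V(H)|+1$ unless it is a $4$-Ore graph on at most ten vertices. Their proof is long, and it has to keep track of these exceptional graphs. Citing it would only move the difficulty, so we prove Theorem~\ref{density} from the definitions.

Our potential function is a slight variant of the one in~\cite{BCKX24}. Lemma~\ref{gap} and the general plan of the induction also come from that paper, and counting edges through the vertices of minimum degree goes back to Gallai~\cite{G63}. The new step is to run the induction only over instances in which some color is already forbidden at some vertex. Such instances satisfy a stronger bound with no exceptions, and every reduction can be chosen so as to stay among them. (A stronger inductive bound also drives Bradshaw's work~\cite{B26} on large numbers of colors.) Our only reducible configuration is then a cycle of $3$-vertices, and the planar arguments involve no coloring at all.

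Section~\ref{reducible} proves Theorem~\ref{density} and sets up the discharging. Section~\ref{sec3678} deals with condition (a), Section~\ref{sec56} with (b) and (e), and Section~\ref{sec459} with (c) and (d).

\section{One reducible configuration and the setup for discharging}\label{reducible}

We write $k$-vertex for a vertex of degree $k$ and $k$-face for a face whose boundary walk has length $k$. The symbols $k^+$ and $k^-$ stand for ``at least $k$'' and ``at most $k$''.

\subsection{The reducible configuration}

Planarity plays no role in this subsection. A \emph{system} is a loopless multigraph in which every vertex has the colors $1,2,3$, together with the following data.
\begin{itemize}
\item Each edge carries a perfect matching between the colors of its ends. It has \emph{weight} $5$ or $6$, and no two edges of weight $5$ are parallel.
\item There is a finite set of \emph{stubs}. Each stub is attached to one vertex, forbids one color there, and has weight $4$.
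\end{itemize}
A \emph{coloring} gives every vertex a color not forbidden by a stub, so that no edge matches the colors of its ends. The degree $d(v)$ counts both the edges and the stubs at $v$. In a partial coloring, each stub at $v$ and each edge from $v$ to a colored vertex \emph{blocks} one color at $v$.

A \emph{subsystem} is obtained by deleting vertices, edges or stubs. A system is \emph{critical} if it has no coloring but all its proper subsystems do. Every system without a coloring has a critical subsystem. A critical system is connected, and all its degrees are at least $3$, since a $2^-$-vertex can be colored last.

The \emph{potential} $\rho(G)$ of a system $G$ is $8|V(G)|$ minus the total weight of its edges and stubs. For $X\subseteq V(G)$, let $\rho(X)$ be the potential of the induced subsystem $G[X]$, including its stubs, and let $\partial(X)$ be the number of edges with exactly one end in $X$.

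\begin{lem}\label{gap}
Let $G$ be a critical system. Suppose that every critical system that has a stub and has fewer vertices than $G$ has potential at most $-3$. Then every nonempty $X\subsetneq V(G)$ satisfies
\[\rho(G)\le\rho(X)-\partial(X)-3.\]
\end{lem}

\begin{proof}
Color $G[X]$. Delete $X$, replacing each edge $xy$ with $x\in X$ and $y\notin X$ by a stub at $y$ that blocks the same color. The resulting system has no coloring, so it has a critical subsystem $F$. Let $Y=V(F)$, and let $j$ be the number of edges of $G$ between $X$ and $Y$. As proper subsystems of $G$ are colorable, $F$ contains a new stub. Hence $\rho(Y)-4j\le\rho(F)\le-3$, and
\[\rho(X\cup Y)-\partial(X\cup Y)\le\bigl(\rho(X)+\rho(Y)-5j\bigr)-\bigl(\partial(X)-j\bigr)\le\rho(X)-\partial(X)-3.\]
Repeat with $X\cup Y$ in place of $X$ until the set is $V(G)$, where $\rho-\partial$ equals $\rho(G)$.
\end{proof}

\begin{lem}\label{stub}
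Every critical system that has a stub has potential at most $-3$.
\end{lem}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices. Then $\rho(G)\ge-2$, so Lemma~\ref{gap} gives
\begin{equation}\label{eqgap}
\rho(X)\ge\partial(X)+1\qquad\text{for every nonempty }X\subsetneq V(G).
\end{equation}

We first show that \emph{the $3$-vertices induce a forest}. Otherwise let $C=x_1\ldots x_\ell$ be a shortest cycle of $3$-vertices, where two parallel edges count as a cycle of length $2$. No further edge joins two vertices of $C$. For $\ell\ge3$ this is because $C$ is shortest, and for $\ell=2$ a triple edge would be all of $G$, leaving no room for a stub. So each $x_i$ has either one stub or one edge $x_iu_i$ to $G'=G-V(C)$. If every $x_i$ has a stub, then $V(G)=V(C)$, and so $\rho(G)\le-\ell\le-3$ for $\ell\ge3$ and $\rho(G)\le16-11-8=-3$ for $\ell=2$. Thus some $u_i$ exists.

Rename the colors along $C$ so that the edges of the path $x_1\ldots x_\ell$ match equal colors. A coloring $\psi$ of $G'$ leaves exactly one color blocked at each $x_i$. Every edge $xy$ of $C$ must match the blocked colors of its ends. Indeed, otherwise we could give $x$ the color matched with the blocked color of $y$, and then color the path $C-xy$ greedily from $x$ to $y$. Therefore
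\begin{equation}\label{same}
\text{each coloring $\psi$ of $G'$ leaves the same color $b(\psi)$ blocked at all of $x_1,\ldots,x_\ell$,}
\end{equation}
and the closing edge $x_\ell x_1$ matches $b(\psi)$ with itself.

\smallskip
\textbf{Case 1:} $b(\psi)$ does not depend on $\psi$. Take $i$ for which $u_i$ exists. Then $u_i$ has the same color in every coloring of $G'$. Add to $G'$ a stub forbidding this color at $u_i$. The result has a critical subsystem $F$, which contains the new stub. For $X=V(F)$ we get $\rho(X)\le\rho(F)+4\le1$ and $\partial(X)\ge1$, contrary to~\eqref{eqgap}.

\smallskip
\textbf{Case 2:} $b(\psi)$ takes at least two values. Then no $x_i$ has a stub. The closing edge matches two colors with themselves, and hence all three. So every edge of $C$ matches equal colors. Since colorings of $G'$ do not extend to $C$, the length $\ell$ is odd.

Write the matching on the edge $u_ix_i$ as a bijection $\pi_i$ from the colors of $u_i$ to those of $x_i$. As $G$ is critical and has a stub, deleting all its stubs leaves a system with a coloring $\varphi$. This coloring uses all three colors on the odd cycle $C$, so there are $i,j$ with
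\begin{equation}\label{phi}
\pi_i(\varphi(u_i))\ne\pi_j(\varphi(u_j)).
\end{equation}
If $u_i=u_j$, then by~\eqref{same} the bijections $\pi_i$ and $\pi_j$ agree on two colors, so they are equal, contrary to~\eqref{phi}. Hence we may add to $G'$ a new edge $e=u_iu_j$ of weight $6$, matching $a$ at $u_i$ with $a'$ at $u_j$ when $\pi_i(a)=\pi_j(a')$.

By~\eqref{same}, $G'+e$ has no coloring, so it has a critical subsystem $F$, which contains $e$. By~\eqref{phi}, $\varphi$ violates no edge of $G'+e$, so $F$ also contains a stub. For $X=V(F)$ we get $\rho(X)\le\rho(F)+6\le3$, and~\eqref{eqgap} gives $\partial(X)\le2$. Thus $u_ix_i$ and $u_jx_j$ are the only edges of $G$ leaving $X$. In particular no edge of $G'$ leaves $X$, and $u_k\notin X$ for a third index $k$. Take two colorings of $G'$ with different values of $b$, and use one on $X$ and the other outside $X$. This coloring of $G'$ blocks different colors at $x_i$ and $x_k$, contrary to~\eqref{same}.

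\smallskip
So the set $A$ of $3$-vertices induces a forest, say with $r$ components. Let $B$ be the set of $4^+$-vertices. Let $s_A$ and $s_B$ count the stubs at $A$ and at $B$, let $e_A$, $e_B$ and $e_{AB}$ count the edges within $A$, within $B$ and between them, and let $h$ count the edges of weight $6$. Summing degrees and using $|A|=e_A+r$, we obtain
\[8|A|=3(2e_A+e_{AB}+s_A)-(e_A+r),\qquad 8|B|\le2(2e_B+e_{AB}+s_B).\]
The total weight is $5(e_A+e_B+e_{AB})+h+4(s_A+s_B)$. Therefore
\[-2\le\rho(G)\le-(r+s_A+2s_B+e_B+h).\]
If $s_B\ge1$, then $s_B=1$ and $r=e_B=0$, so $G$ has a vertex of degree $1$, which is impossible. Hence $s_A\ge1$, and it follows that $r=s_A=1$ and $s_B=e_B=h=0$. That is, $G[A]$ is a tree carrying the only stub, $B$ is independent, and $G$ has no parallel edges.

Choose $x\in A$ with at most one neighbor in $A$. It has two distinct neighbors in $B$, or else a neighbor in $B$ and the stub. Color $B$ so that these two block the same color at $x$. Then color the tree greedily in order of decreasing distance from $x$. Every vertex other than $x$ has an uncolored neighbor when its turn comes, and at most two colors are blocked at $x$. So $G$ has a coloring, a contradiction.
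\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Take a matching assignment with no coloring. Shrink the lists to size three, extend the matchings to perfect ones, and give every edge weight $5$. This system has no stubs and no coloring. Let $H$ be a critical subsystem, so $H$ is connected and $\delta(H)\ge3$. By Lemma~\ref{stub} we may apply Lemma~\ref{gap} to $H$ and a single vertex $v$, which gives
\[8|V(H)|-5|E(H)|=\rho(H)\le8-d(v)-3\le2.\qedhere\]
\end{proof}

\subsection{The setup for discharging}

The hypotheses of the three theorems below pass to subgraphs. By Theorem~\ref{density}, if one of these theorems fails, then some connected simple plane graph $G$ satisfies its hypothesis and has
\[\delta(G)\ge3\qquad\text{and}\qquad\sum_{v\in V(G)}(5d(v)-16)\ge-4.\]
In each of the remaining sections $G$ denotes such a graph. As in~\cite{LLYY19}, a vertex $v$ starts with charge $2d(v)-6$ and a face $f$ of length $d(f)$ with charge $d(f)-6$. By Euler's formula the charges sum to $-12$. We shall redistribute them so that the final charges $\mu^*$ satisfy
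\begin{equation}\label{goal}
\mu^*(f)\ge0\ \text{ for every face }f,\qquad\mu^*(v)\ge c\,(5d(v)-16)\ \text{ for every vertex }v,
\end{equation}
where $c$ is $\frac14$ or $\frac15$. Summing gives $-12\ge-4c\ge-1$, a contradiction. So in each section it is enough to prove~\eqref{goal}.

A \emph{corner} of a face is an occurrence of a vertex on its boundary walk, together with the edges before and after it. A face $f$ has $d(f)$ corners, and there are $d(v)$ corners at a vertex $v$. Two distinct faces are \emph{adjacent} if they share an edge. An edge of a cycle lies on two distinct faces and occurs once on the walk of each. Since $G$ may have cut vertices, we record two consequences of $\delta(G)\ge3$.
\begin{itemize}
\item[(F1)] A facial walk is \emph{non-backtracking}, that is, it never uses an edge twice in succession. A non-backtracking closed walk that is not a cycle splits at a repeated vertex into two closed walks, each containing a cycle. In particular, every $5^-$-face is bounded by a cycle.
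\item[(F2)] Two edges cannot form a corner of two distinct faces, as their common end would have degree $2$.
\end{itemize}

\begin{lem}\label{cycle}
Suppose that a $3$-face $T$ shares an edge $xy$ with another face $f$, where $d(f)\le11$. Then $xy$ lies on a cycle $D$, other than the boundary of $T$, such that either $D$ bounds $f$ or $|D|\le d(f)-3$.
\end{lem}

\begin{proof}
The edge $xy$ occurs once on the walk of $f$. Shortening the rest of the walk to a path shows that the walk arises from a cycle $D$ through $xy$ by inserting closed walks at some, possibly none, of its vertices. By (F1), each inserted walk has length at least $3$. If $D$ were the boundary of $T$, then (F2) would force an insertion at each of its three vertices, giving $d(f)\ge12$.
\end{proof}

\section{Planar graphs with no cycle of length $3$, $6$, $7$ or $8$}\label{sec3678}

\begin{thm}\label{thm3678}
A planar graph with no cycle of length $3$, $6$, $7$ or $8$ is DP-$3$-colorable.
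\end{thm}

\begin{proof}
As $G$ is triangle-free, (F1) shows that every $7^-$-face is bounded by a cycle. So each face has length $4$, $5$ or at least $8$.

Suppose that two $5^-$-faces share an edge $uv$. By (F2), their boundaries with $uv$ removed form a non-backtracking closed walk of length $6$, $7$ or $8$. This walk is not a cycle, so it splits into two closed walks of length at least $4$. Hence both faces are $5$-faces, say $ua_1a_2a_3v$ and $ub_1b_2b_3v$, and $a_i=b_{4-i}$ for some $i$. Since $uv$ is on no triangle, $a_2=b_2$. Thus a $4$-face is adjacent only to $8^+$-faces, and two $5$-faces sharing an edge have the same vertex opposite that edge. It follows that no $3$-vertex is on three $5$-faces, for the vertices opposite its three edges would be pairwise adjacent.

We use one rule.
\begin{itemize}
\item[(R1)] Each face divides its charge equally among its corners and passes each share to the vertex there.
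\end{itemize}
Every face ends with charge $0$. A share is $-\frac12$ for a $4$-face, $-\frac15$ for a $5$-face, and at least $\frac14$ for an $8^+$-face. If $d(v)=3$, then $\mu^*(v)\ge\min\{-\frac12+\frac24,\,-\frac25+\frac14\}>-\frac14$. Any two consecutive corners at a vertex bring it at least $-\frac12$ in total, so for $d(v)\ge4$ we have
\begin{equation}\label{high}
\mu^*(v)\ge2d(v)-6-\tfrac14d(v)\ge\tfrac14(5d(v)-16).
\end{equation}
Hence~\eqref{goal} holds with $c=\frac14$.
\end{proof}

\section{Planar graphs with no $5$- or $6$-cycle and no close triangles}\label{sec56}

Conditions (b) and (e) are both special cases of the next statement.

\begin{thm}\label{thm56}
Suppose that a planar graph has no cycle of length $5$ or $6$, no two triangles at distance less than two, and no triangle sharing an edge with a $7$-cycle. Then it is DP-$3$-colorable.
\end{thm}

\begin{proof}
By (F1), $G$ has no $5$-face. It has no $6$-face either, as its boundary would consist of two triangles with a common vertex. A triangle shares no edge with a $4$-cycle, since together they would contain a $5$-cycle or two triangles with a common edge. So a triangle shares no edge with any other cycle of length at most $7$. By Lemma~\ref{cycle}, a $3$-face is adjacent only to $8^+$-faces.

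Suppose that two $4$-faces $ua_1a_2v$ and $ub_1b_2v$ share the edge $uv$. Then $a_i\ne b_i$ by (F2), and $a_i\ne b_{3-i}$ because $uv$ is on no triangle. This gives a $6$-cycle. Hence no two $4^-$-faces are adjacent.

Let $f$ be a $7^+$-face, and let $t(f)$ be the number of its edges that lie on $3$-faces. Suppose that two such edges have at most one edge between them on the walk of $f$. By the distance condition they lie on the same $3$-face $T$. An edge between them joins two vertices of $T$, so it lies on $T$ too. In either case two edges of $T$ form a corner of $f$, contrary to (F2). Hence $t(f)\le\lfloor d(f)/3\rfloor$. Recall also that $t(f)=0$ when $d(f)=7$.

We apply the following rule, and then (R1).
\begin{itemize}
\item[(R2)] Across each of its edges, a $3$-face takes $\frac12$ from the face on the other side.
\end{itemize}
Under (R1), each share of a $4^-$-face is now $-\frac12$. Each share of a $7^+$-face $f$ is at least $\frac18$, because
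\[d(f)-6-\tfrac12t(f)\ge\tfrac18d(f).\]
Indeed, the left side is at least $1$ when $d(f)\in\{7,8\}$, and at least $\frac56d(f)-6\ge\frac16d(f)$ when $d(f)\ge9$.

Every face ends with charge $0$. At most half of the corners at a vertex $v$ belong to $4^-$-faces. So $\mu^*(v)\ge-\frac12+\frac28=-\frac14$ if $d(v)=3$, and~\eqref{high} holds if $d(v)\ge4$. Hence~\eqref{goal} holds with $c=\frac14$.
\end{proof}

\section{Planar graphs with no cycle of length $4$, $5$, $9$ or $p$, where $p\in\{6,7\}$}\label{sec459}

\begin{thm}\label{thm459}
Let $p\in\{6,7\}$. A planar graph with no cycle of length $4$, $5$, $9$ or $p$ is DP-$3$-colorable.
\end{thm}

\begin{proof}
By (F1), each face of $G$ has length $3$ or at least $6$. We claim that \emph{if a $9^-$-face $f$ is adjacent to a $3$-face, then $d(f)=7$ and only one edge of $f$ lies on a $3$-face}.

Let the $3$-face be $xyz$, let $xy$ be a shared edge, and take $D$ from Lemma~\ref{cycle}. If $|D|=3$, then $D$ and $xyz$ together contain a $4$-cycle. If $|D|=6$, then $D$ has no chord, as $G$ has no $4$- or $5$-cycle. So $z$ is not on $D$, and replacing $xy$ by $xzy$ shows that $G$ has both a $6$-cycle and a $7$-cycle, a contradiction. Hence $|D|\in\{7,8\}$, and $D$ bounds $f$.

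Suppose that $z$ is on $D$. By (F2), it splits the path $D-xy$ into two paths of length at least $2$. One of them, say the one from $y$ to $z$, has length $2$ or $3$. Closing it by $zxy$ or by $zy$, respectively, gives a $4$-cycle. So $z$ is not on $D$. Replacing $xy$ by $xzy$ lengthens $D$ by one, and therefore $|D|=7$.

Finally, suppose that a second edge of $D$ lies on a $3$-face, whose third vertex $z'$ is likewise not on $D$. If $z'\ne z$, then the two replacements give a $9$-cycle. If $z'=z$, then $z$ has two neighbors at distance two along $D$, which gives a $4$-cycle. This proves the claim. In particular, no two $3$-faces are adjacent.

Call a corner of a $6^+$-face \emph{flanked} if at least one of its edges lies on a $3$-face. We use only the following rules.
\begin{itemize}
\item[(R3)] Each $3$-face takes $1$ from each of its vertices.
\item[(R4)] Each $6^+$-face gives $\frac25$ to the vertex at each of its flanked corners.
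\end{itemize}
A $3$-face ends with charge $0$, and a $10^+$-face $f$ with at least $\frac35d(f)-6\ge0$. By the claim, a $7$-face ends with at least $1-\frac45$, and faces of length $6$, $8$ or $9$ give nothing.

A vertex $v$ on no $3$-face has $\mu^*(v)\ge2d(v)-6>d(v)-\frac{16}5$. Any other vertex $v$ is on at most $\lfloor d(v)/2\rfloor\le d(v)-2$ faces of length $3$, and at least two corners at $v$ are flanked. So
\[\mu^*(v)\ge2d(v)-6-(d(v)-2)+\tfrac45=d(v)-\tfrac{16}5.\]
Hence~\eqref{goal} holds with $c=\frac15$.
\end{proof}

Theorems~\ref{thm3678}, \ref{thm56} and~\ref{thm459} together prove Theorem~\ref{main}.

\end{document}
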